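\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\veps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\dimh}{\dim_{\mathcal H}}
\newcommand{\sd}{\mathcal S_d}
\newcommand{\bd}{B_{d+1}}
\newcommand{\E}{\mathcal E}
\newcommand{\Hm}{\mathcal H}

\title{A short proof of the boundary multifractal behaviour\\ of generic harmonic functions in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poisson integral of an integrable function on the unit sphere of $\RR^{d+1}$ is bounded along almost every radius. Bayart and Heurteaux showed that, for a generic function and for all $\beta\in[0,d]$, the radii along which it has growth exponent $\beta$ end in a set of Hausdorff dimension $d-\beta$. We give a short, self-contained proof. It needs neither the mass transference principle nor sets of positive and finite Hausdorff measure. Their place is taken by explicit Cantor sets of \emph{zero} measure, written down in the factorial number system.
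\end{abstract}

\section{Introduction}
The radial behaviour of harmonic functions has been studied since Fatou's memoir of 1906 \cite{Fat}. His theorem and its extensions describe what happens at almost every boundary point. This note is about the remaining points, and we first fix the setting.

Let $d\ge1$, let $\bd$ be the open unit ball of $\RR^{d+1}$, and let $\sigma$ be the normalized surface measure on its boundary $\sd$. A complex Borel measure $\mu\in\mathcal M(\sd)$ has the Poisson integral
$$P[\mu](x)=\int_{\sd}P(x,\xi)\,d\mu(\xi),\qquad P(x,\xi)=\frac{1-\|x\|^2}{\|x-\xi\|^{d+1}}.$$
We identify $f\in L^1(\sd)$ with the measure $f\,d\sigma$. Since $|P[\mu](ry)|\le2\|\mu\|(1-r)^{-d}$ for $y\in\sd$, the relevant exceptional sets are
$$\E(\beta,\mu)=\Big\{y\in\sd;\ \limsup_{r\to1}\,(1-r)^\beta|P[\mu](ry)|=+\infty\Big\},\qquad 0\le\beta\le d.$$
The first of the two main results of F.~Bayart and Y.~Heurteaux in \cite{BH13} determines how large they can be.

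\begin{theorem}\label{T1}
Let $\beta\in[0,d]$. Every $f\in L^1(\sd)$ satisfies $\dimh\E(\beta,f)\le d-\beta$. Every set $E\subset\sd$ with $\dimh E<d-\beta$ is contained in $\E(\beta,f)$ for some $f\in L^1(\sd)$.
\end{theorem}

In the half-space, the upper bound goes back to D.~Armitage \cite{Ar}. The second result concerns the divergence index and its level sets,
$$\beta_\mu(y)=\limsup_{r\to1}\frac{\log|P[\mu](ry)|}{-\log(1-r)},\qquad E(\beta,\mu)=\{y\in\sd;\ \beta_\mu(y)=\beta\}.$$
A property holds for \emph{quasi-all} elements of a Baire space if it holds outside a countable union of nowhere dense sets.

\begin{theorem}\label{T2}
Quasi-all $f\in L^1(\sd)$ satisfy $\dimh E(\beta,f)=d-\beta$ simultaneously for all $\beta\in[0,d]$.
\end{theorem}

The difficulty is to obtain the lower bound for uncountably many $\beta$ at once. We know of two earlier proofs. The one in \cite{BH13} builds saturating functions on a sequence of nets and applies the mass transference principle of Beresnevich and Velani \cite{BV}. The same authors gave a simpler one in \cite{BH19}, using an idea of Bayart \cite{Ba}: given an \emph{increasing} family of sets $F_s$ with $0<\Hm^s(F_s)<+\infty$, it suffices to treat countably many levels. That family is an input of the proof. It is provided by \cite[Theorem 3.1]{Ba}, which refines Besicovitch's construction of subsets of finite measure by means of net measures. The argument then runs through an abstract theorem on sequences indexed by dyadic cubes, a discretization by Harnack's inequality, and an adaptation from nonnegative functions to $L^1(\sd)$.

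We keep from \cite{Ba,BH19} the reduction to countably many levels, but we drop the condition $0<\Hm^s(F_s)<+\infty$, which is the costly one. Our sets $K_s$ satisfy $\Hm^s(K_s)=0$, and we ask only that $K_s$ cannot be covered by countably many sets of dimension less than $s$. This has two advantages. First, such a family is given by a formula: in each coordinate, take the sums $\sum_k a_k/(k+1)!$ with integers $1\le a_k\le k^{s/d}$. Second, since $K_s$ is compact and null, the function built for Theorem~\ref{T1} already diverges on it at the critical rate, and genericity follows as in the Banach--Steinhaus theorem. No further saturating function and no dyadic model are needed, and we use no covering theorem, maximal function or Harnack inequality. The proof includes the endpoints $\beta=0$ and $\beta=d$. It also gives the versions of Theorem~\ref{T2} for measures and for nonnegative harmonic functions.

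\medskip
\noindent\textsc{Notations.} We write $\kappa(y,\delta)=\{\xi\in\sd;\ \|\xi-y\|<\delta\}$ for a spherical cap, and $|B|$ for the diameter of a set $B$. The positive constants $c$ and $C$ depend only on $d$.

\section{Preliminaries}
For $s>0$, the relation $\Hm^s(E)=0$ means that $E$ can be covered by countably many balls, of radii $t_i>0$, with $\sum_it_i^s$ arbitrarily small. The Hausdorff dimension $\dimh E$ is the infimum of these $s$. Both notions are invariant under bi-Lipschitz maps (see \cite{Mat}).

We shall use that $P[1]=1$ and that $c\delta^d\le\sigma(\kappa(y,\delta))\le C\delta^d$ for $0<\delta\le2$. The definitions give at once
\begin{equation}\label{index}
\{\beta_\mu>\gamma\}\subset\E(\gamma,\mu)\subset\{\beta_\mu\ge\gamma\}.
\end{equation}
We also need the standard size estimate for the Poisson kernel.

\begin{lemma}\label{kernel}
Let $y,\xi\in\sd$, $r\in(0,1)$ and $t=1-r$. Then
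$$c\,t^{-d}\,\mathbf 1_{\kappa(y,t)}(\xi)\le P(ry,\xi)\le C\sum_{j\ge0}2^{-j}(2^jt)^{-d}\,\mathbf 1_{\kappa(y,2^jt)}(\xi).$$
\end{lemma}

\begin{proof}
Put $m=\max(t,\|y-\xi\|)$. Since $\|ry-y\|=t\le\|ry-\xi\|$, the triangle inequality gives $m/2\le\|ry-\xi\|\le2m$. Also $t\le1-r^2\le2t$, so $P(ry,\xi)$ is comparable to $t/m^{d+1}$. For the lower bound, note that $m=t$ if $\xi\in\kappa(y,t)$. For the upper bound, note that $m\ge2^{j-1}t$ for the least $j\ge0$ such that $\xi\in\kappa(y,2^jt)$.
\end{proof}

\section{Majorisation of the dimension}
The first half of Theorem~\ref{T1} holds for measures. It comes from a classical count of the caps of large mass (compare \cite[Section 2]{BH19}).

\begin{proposition}\label{upper}
If $\mu\in\mathcal M(\sd)$ and $\beta\in[0,d]$, then $\dimh\E(\beta,\mu)\le d-\beta$.
\end{proposition}

\begin{proof}
Put $s=d-\beta$ and $A_n=\{y\in\sd;\ |\mu|(\kappa(y,2^{-n}))>2^{-ns}\}$. A family of disjoint caps of radius $2^{-n}$ centred in $A_n$ has at most $\|\mu\|2^{ns}$ members. If we take a maximal such family and double the radii, we cover $A_n$. Since $\sum_n2^{ns}2^{-nu}<+\infty$ for every $u>s$, it follows that $\dimh(\limsup_nA_n)\le s$.

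Let $y\notin\limsup_nA_n$. As $|\mu|$ is finite, there is $M$ such that $|\mu|(\kappa(y,\delta))\le M\delta^s$ for all $\delta>0$. Lemma~\ref{kernel} gives, with $t=1-r$,
\begin{equation}\label{sum}
|P[\mu](ry)|\le CM\sum_{j\ge0}2^{-j}(2^jt)^{-\beta}\le2CM\,t^{-\beta}.
\end{equation}
Hence $y\notin\E(\beta,\mu)$.
\end{proof}

\section{Minorisation of the dimension}
The next statement contains the second half of Theorem~\ref{T1}, in which there is nothing to prove for $\beta=d$. The function is essentially that of \cite[Theorem 4]{BH13}.

\begin{proposition}\label{lower}
Let $\beta\in[0,d)$ and let $E\subset\sd$ satisfy $\Hm^{d-\beta}(E)=0$. Then $E\subset\E(\beta,f)$ for some nonnegative $f\in L^1(\sd)$.
\end{proposition}

\begin{proof}
For each $j\ge1$, cover $E$ by caps $\kappa(x_{j,i},t_{j,i})$ with $\sum_it_{j,i}^{d-\beta}\le4^{-j}$, and set
$$f=\sum_{j,i}2^j\,t_{j,i}^{-\beta}\,\mathbf 1_{\kappa(x_{j,i},2t_{j,i})}.$$
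Then $\|f\|_1\le C\sum_j2^{-j}<+\infty$. Given $y\in E$ and $j\ge1$, choose $i$ with $y\in\kappa(x_{j,i},t_{j,i})$ and put $t=t_{j,i}<1$. We have $f\ge2^jt^{-\beta}$ on $\kappa(y,t)$, so Lemma~\ref{kernel} yields $t^\beta P[f]((1-t)y)\ge c\,2^j$. Since $t\to0$ as $j\to+\infty$, we get $y\in\E(\beta,f)$.
\end{proof}

On a compact set, one example is enough to obtain quasi-all functions.

\begin{proposition}\label{generic}
Let $\beta\in[0,d)$ and let $K\subset\sd$ be compact with $\Hm^{d-\beta}(K)=0$. Then $K\subset\E(\beta,f)$ for quasi-all $f\in L^1(\sd)$.
\end{proposition}

\begin{proof}
The inclusion fails exactly when $f$ belongs to one of the sets
$$\mathcal F_n=\big\{f;\ \exists y\in K,\ \forall r\in(0,1),\ (1-r)^\beta|P[f](ry)|\le n\big\},\qquad n\ge1.$$

Each $\mathcal F_n$ is closed. Indeed, let $f_k\in\mathcal F_n$ tend to $f$, with associated points $y_k\in K$. Along a subsequence, $y_k\to y\in K$. For fixed $r$, $P(ry_k,\cdot)\to P(ry,\cdot)$ uniformly on $\sd$, so that $P[f_k](ry_k)\to P[f](ry)$. Thus $f\in\mathcal F_n$.

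Each $\mathcal F_n$ has a dense complement. Indeed, Proposition~\ref{lower} gives $f_0\ge0$ with $K\subset\E(\beta,f_0)$. If $g$ is bounded, then so is $P[g]$, and therefore $(1-\veps)g+\veps f_0\notin\mathcal F_n$ for $0<\veps<1$. These functions tend to $g$ as $\veps\to0$, and bounded functions are dense in $L^1(\sd)$.
\end{proof}

\section{Construction of nested Cantor sets}
We now define the compact sets to which Proposition~\ref{generic} will be applied. Restricting the digits of a Cantor series is an old way to prescribe a dimension: see Erd\H os and Volkmann \cite{EV} for factorial expansions, and \v Sal\'at's theorem in \cite[Satz 4]{We}. We prove what we need directly, by the usual mass distribution argument.

\begin{lemma}\label{cantor}
There are nonempty compact sets $K_s\subset\sd$, $0\le s\le d$, such that
\begin{itemize}
\item[(i)] $K_s\subset K_q$ if $s\le q$;
\item[(ii)] $\Hm^s(K_s)=0$ if $s>0$;
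\item[(iii)] if $s>0$, then $K_s$ cannot be covered by countably many sets of dimension less than $s$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $x\mapsto(x,1)/\|(x,1)\|$ is a bi-Lipschitz embedding of $[0,1]^d$ in $\sd$, so we may work in the cube. Put $t_k=1/(k+1)!$ and
$$K_s=\Big\{\sum_{k\ge1}t_ka_k;\ a_k\in\{1,\dots,\lfloor k^{s/d}\rfloor\}^d\Big\}.$$
Since $kt_k=t_{k-1}-t_k$, we have $\sum_{k>n}kt_k=t_n$. Thus $K_s\subset[0,1]^d$, and $K_s$ is compact as a continuous image of a product of finite sets. Property (i) is clear.

The points with first digits $a_1,\dots,a_n$ lie in the cube $\sum_{k\le n}t_ka_k+[0,t_n]^d$ of the grid $t_n\mathbb Z^d$. Different strings give different cubes: in a given coordinate, a first difference at rank $k$ contributes at least $t_k$, and the later ranks together contribute less than $t_k$. The number $N_n=\prod_{k\le n}\lfloor k^{s/d}\rfloor^d$ of these cubes satisfies
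$$2^{-nd}(n!)^s\le N_n\le(n!)^s.$$
In particular $N_nt_n^s\le(n+1)^{-s}$, which proves (ii).

Choose the digits $a_k$ independently and uniformly, and let $\nu$ be the law of $\sum_kt_ka_k$. A ball $B$ with $t_{n+1}<|B|\le t_n$ meets at most $3^d$ cubes of the grid $t_n\mathbb Z^d$, so $\nu(B)\le3^d/N_n$. For $0<u<s$, this gives
\begin{equation}\label{mass}
\frac{\nu(B)}{|B|^u}\le\frac{3^d\,((n+2)!)^u}{N_n}\le\frac{3^d\,2^{nd}\,(n+2)^{2u}}{(n!)^{s-u}},
\end{equation}
which is bounded in $n$. Hence every $\Hm^u$-null set is $\nu$-null. As $u<s$ is arbitrary, every set of dimension less than $s$ is $\nu$-null. Since $\nu(K_s)=1$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By (ii) and Proposition~\ref{generic}, quasi-all $f$ satisfy
$$K_q\subset\E(d-q,f)\quad\text{for every rational }q\in(0,d].$$
Fix such an $f$, let $\beta\in[0,d]$ and put $s=d-\beta$. By (i) and \eqref{index}, $\beta_f\ge d-q$ on $K_s$ for every positive rational $q\in[s,d]$. Hence $\beta_f\ge\beta$ on $K_s$.

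If $\beta<d$, it follows from \eqref{index} that
$$K_s\subset E(\beta,f)\cup\bigcup_{\gamma\in\mathbb Q\cap(\beta,d)}\E(\gamma,f).$$
By Proposition~\ref{upper}, each of these sets $\E(\gamma,f)$ has dimension at most $d-\gamma<s$. So (iii) forces $\dimh E(\beta,f)\ge s$. If $\beta=d$, then $E(d,f)$ contains the nonempty set $K_0$, because $\beta_f\le d$ everywhere.

The reverse inequality $\dimh E(\beta,f)\le d-\beta$ is trivial for $\beta=0$. For $\beta>0$ it follows from Proposition~\ref{upper}, since $E(\beta,f)\subset\E(\gamma,f)$ for all $\gamma\in[0,\beta)$.
\end{proof}

Both main theorems are now proved. The same argument gives the two variants stated in \cite{BH13}. We use two classical facts (see \cite{ABR}): every nonnegative harmonic function $h$ in $\bd$ equals $P[\mu]$ for a finite positive measure $\mu$, with which we identify it; and, for continuous $\varphi$, $P[\varphi](\rho\,\cdot)\to\varphi$ uniformly on $\sd$ as $\rho\to1$.

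\begin{theorem}
Let $X$ be either the closed unit ball of $\mathcal M(\sd)$ with the weak-star topology, or the cone of nonnegative harmonic functions in $\bd$ with the topology of locally uniform convergence. Then quasi-all $\mu\in X$ satisfy $\dimh E(\beta,\mu)=d-\beta$ for all $\beta\in[0,d]$.
\end{theorem}

\begin{proof}
Both spaces are completely metrizable, and only Proposition~\ref{generic} has to be checked in $X$. The sets $\mathcal F_n$ are closed because $\mu_k\to\mu$ in $X$ and $y_k\to y$ still imply $P[\mu_k](ry_k)\to P[\mu](ry)$. Moreover $X$ is convex, and it contains $f_0$ once we rescale so that $\|f_0\|_1\le1$. It remains to see that the elements with bounded Poisson integral are dense in $X$.

A nonnegative harmonic function $h$ is the limit, as $\rho\to1$, of the bounded ones $h(\rho\,\cdot)$. For a measure $\mu$, consider the bounded functions $g_\rho(y)=P[\mu](\rho y)$ on $\sd$. The symmetry $P(\rho y,\xi)=P(\rho\xi,y)$ and Fubini's theorem give $\|g_\rho\|_1\le\|\mu\|$ and, for continuous $\varphi$,
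\[
\int\varphi\,g_\rho\,d\sigma=\int P[\varphi](\rho\xi)\,d\mu(\xi)\longrightarrow\int\varphi\,d\mu.\qedhere
\]
\end{proof}

We end by recovering two refinements from \cite{BH13} which are not part of Theorems~\ref{T1} and~\ref{T2}.

\begin{remark}
The proof in \cite{BH13} also shows that quasi-all $f$ satisfy $\Hm^{s}(E(d-s,f))=+\infty$ for all $s\in(0,d)$. To obtain this, define $K'_s$, $0<s<d$, as in Lemma~\ref{cantor}, with digits up to $\min(k,\lceil2k^{s/d}\rceil)$. This family is increasing, and now
$$c_s\,2^{nd}(n!)^s\le N_n\le3^{nd}(n!)^s$$
for some $c_s>0$. The upper bound gives $\Hm^q(K'_s)=0$ for $q>s$. The lower bound and the first inequality in \eqref{mass}, with $u=s$, give $\nu(B)=o(|B|^s)$ uniformly as $|B|\to0$, whence $\Hm^s(K'_s)=+\infty$. By Proposition~\ref{generic}, quasi-all $f$ satisfy $K'_p\subset\E(d-q,f)$ for all rationals $0<p<q<d$. Then $\beta_f\ge d-s$ on $K'_s$ for every $s$, while $\{\beta_f>d-s\}$ is $\Hm^s$-null by \eqref{index} and Proposition~\ref{upper}.
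\end{remark}

\begin{remark}
Theorems 3 and 4 of \cite{BH13} concern the sets $\E(\tau,\mu)$ obtained by replacing the rate $(1-r)^{-\beta}$ by $\tau(1-r)$, where $\tau$ is positive and nonincreasing. We may take $\tau$ constant on $[1/2,+\infty)$. Let $\phi$ be continuous and nondecreasing with $\phi(0)=0$, and let $\Hm^\phi$ be the associated Hausdorff measure.

If $\tau(t)t^d=O(\phi(t))$ and $\Hm^\phi(E)=0$, then $E\subset\E(\tau,f)$ for some $f\in L^1(\sd)$. In the proof of Proposition~\ref{lower}, take $t_{j,i}\le2^{-j}$ with $\sum_i\tau(t_{j,i})t_{j,i}^d\le4^{-j}$, and replace $t_{j,i}^{-\beta}$ by $\tau(t_{j,i})$.

If $\phi(t)=O(\tau(t)t^d)$, then $\Hm^\phi(\E(\tau,\mu))=0$. Since $\tau(2^jt)\le\tau(t)$, the computation \eqref{sum} shows that, for any $M$, each $y\in\E(\tau,\mu)$ is the centre of arbitrarily small caps with $|\mu|(\kappa(y,\delta))>M\tau(\delta)\delta^d$. The $5r$-covering lemma \cite{Mat}, used only here, selects disjoint such caps $\kappa(y_i,\delta_i)$ for which the caps $\kappa(y_i,5\delta_i)$ cover $\E(\tau,\mu)$. Then $\sum_i\phi(10\delta_i)\le C'\sum_i\tau(\delta_i)\delta_i^d\le C'\|\mu\|/M$, with $C'$ independent of $M$.
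\end{remark}

\begin{thebibliography}{99}
\bibitem{Ar} D.~H. Armitage, Normal limits, half-spherical means and boundary measures of half-space Poisson integrals, \emph{Hiroshima Math. J.} 11 (1981), 235--246.
\bibitem{ABR} S.~Axler, P.~Bourdon and W.~Ramey, \emph{Harmonic Function Theory}, 2nd ed., Springer, 2001.
\bibitem{Ba} F.~Bayart, Multifractal spectra of typical and prevalent measures, \emph{Nonlinearity} 26 (2013), 353--367; arXiv:1207.1004.
\bibitem{BH13} F.~Bayart and Y.~Heurteaux, Boundary multifractal behaviour for harmonic functions in the ball, \emph{Potential Anal.} 38 (2013); arXiv:1110.5780.
\bibitem{BH19} F.~Bayart and Y.~Heurteaux, Multifractal phenomena and packing dimension, \emph{Rev. Mat. Iberoam.} 35 (2019); arXiv:1610.00981.
\bibitem{BV} V.~Beresnevich and S.~Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, \emph{Ann. of Math.} 164 (2006), 971--992.
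\bibitem{EV} P.~Erd\H os and B.~Volkmann, Additive Gruppen mit vorgegebener Hausdorffscher Dimension, \emph{J. Reine Angew. Math.} 221 (1966), 203--208.
\bibitem{Fat} P.~Fatou, S\'eries trigonom\'etriques et s\'eries de Taylor, \emph{Acta Math.} 30 (1906), 335--400.
\bibitem{Mat} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{We} H.~Wegmann, Die Hausdorffsche Dimension von Mengen reeller Zahlen, die durch Zifferneigenschaften einer Cantorentwicklung charakterisiert sind, \emph{Czechoslovak Math. J.} 18 (1968), 622--632.
\end{thebibliography}

\end{document}
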